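# Generating All Maximal Feasible Subsystems of Difference Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infeasible system of linear inequalities can be described by its minimal infeasible subsystems or by its maximal feasible ones. Khachiyan, Boros, Borys, Elbassioni and Gurvich proved that generating the former is NP-hard, already for difference constraints, and left the complexity of the latter open. We settle their question for difference constraints: the maximal feasible subsystems can be generated in incremental polynomial time. Equivalently, so can the minimal arc sets that destroy all negative cycles of a weighted digraph. We first bound the number of ways in which a partial path can be continued to a short $s$–$t$ path, counting distinct sets of continuations, by a polynomial in the graph size and the number of minimal length-bounded cuts. This gives an output-polynomial algorithm for those cuts, from which the main result follows. All algorithms are deterministic and accept arbitrary rational lengths written in binary.

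## 1 Introduction

Diagnosing an infeasible system of linear inequalities is a basic task in optimization and in temporal reasoning. A *minimal infeasible subsystem* isolates one cause of infeasibility. A *maximal feasible subsystem* describes one repair that discards nothing needlessly. Both families can be exponentially large, so generation algorithms are measured against the size of their output [11].

Khachiyan et al. [12] showed that the first family cannot be generated in output-polynomial time unless P = NP. Their hard instances are systems of *difference constraints* $x_v-x_u\le c$, whose minimal infeasible subsystems are the negative cycles of a digraph. They left the second family open. To our knowledge, no output-polynomial algorithm for it was known even on these systems.

Two approaches are available. *Joint generation* [5, 10] produces both families at once, using hypergraph dualization [9]. *Direct methods* build solutions from other solutions or from those of a smaller instance [13, 16, 17].

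Each has limitations here. Joint generation (1) pays for all negative cycles, which may outnumber the repairs exponentially, and (2) has a quasi-polynomial bound even in the combined size of both families. Direct methods succeed (3) when lengths play no role, as for feedback arc sets [17], or when the graph plays none, as for knapsack inequalities [13]. The general scheme of [13] applies to our problem, but (4) it leaves a subproblem with exponentially many solutions: listing the minimal edge sets that meet all $s$–$t$ paths shorter than a given bound.

Our main result removes these limitations. Given a system of difference constraints and $k\ge1$ of its maximal feasible subsystems, we find another one, or conclude that there is none, in time $k^6$ times a polynomial in the size of the system (Theorem 10). This addresses (1) and (3). The same decision problem for minimal infeasible subsystems is NP-complete [12]. We also generate both families together in output-polynomial time, which addresses (2).

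**Example 1.** Take vertices $v_0,\dots,v_r$. Join $v_{i-1}$ to $v_i$ by two arcs, of lengths $0$ and $2^{i-1}$, and add an arc of length $-2^r$ from $v_r$ to $v_0$. All $2^r$ cycles are negative. There are only $r+1$ minimal repairs: delete the last arc, or delete both arcs of one stage.

The $2^i$ paths from $v_0$ to $v_i$ all have different lengths, so merging paths of equal length saves nothing. However, they can all be completed to a negative cycle in exactly the same ways. Our algorithm detects this and explores only one of them.

Our second contribution, which resolves (4), shows that such merging is effective in every graph. Whenever there are few minimal cuts, there are few distinct sets of completions. This holds even in graphs with cycles, where the completions of a path depend on the vertices it has visited as well as on its length.

Section 2 fixes notation and Section 3 gives this bound. Section 4 presents the algorithm for cuts, Section 5 applies it to difference constraints, and Section 6 strengthens the result. We discuss related work in Section 7 and conclude in Section 8. The appendices contain all proofs.

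## 2 Constraint Networks and Length-Bounded Cuts

A *network* consists of a set $V$ of $n$ vertices and a set $E$ of $m$ *edges*. An edge has two distinct ends, and carries either one arc between them or two opposite arcs. Parallel edges are allowed. An arc $a$ from $u$ to $v$ has a rational length $\ell(a)$ and stands for the inequality
$$x_v-x_u\le \ell(a).$$
An edge is thus a difference constraint, or an interval constraint as in simple temporal networks [8]. Edges are kept or deleted as a whole. Bounds on single variables are expressed using an extra vertex that represents zero.

A set $F\subseteq E$ is *feasible* if its inequalities have a common solution. It is standard that this holds iff $F$ carries no directed cycle of negative length [8]. An edge that is infeasible by itself belongs to no feasible set, so we assume that there is none. For $E'\subseteq E$, let $\mathcal M(E')$ be the family of inclusion-maximal feasible subsets of $E'$, and let $N:=|\mathcal M(E)|$.

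Walks are directed, and a *path* is a walk with no repeated vertex. A set of edges *meets* a walk if one of its edges carries an arc of the walk. Otherwise the walk *avoids* the set. A *transversal* of a family of paths is an edge set that meets all of them.

A *cut instance* consists of a feasible network, two distinct vertices $s,t$, and a rational bound $L$. An $s$–$t$ path is *short* if its length is less than $L$. A *cut* is a transversal of the short paths. We write $K$ for the number of inclusion-minimal cuts. Note that $K\ge1$.

We use two elementary facts throughout.

- **(F1)** In a feasible network, closed walks have nonnegative length. Removing closed subwalks therefore turns a walk into a path that is no longer. In particular, a cut meets every $s$–$t$ *walk* of length less than $L$.
- **(F2)** The edges of a path from $u$ to $v$ carry no other path from $u$ to $v$.

The notation $O^*(\cdot)$ hides a factor polynomial in the bit size of the instance. An algorithm is *output-polynomial* if its total time is polynomial in the sizes of its input and output. It runs in *incremental polynomial time* if, after $k$ outputs, it produces the next one or stops within time polynomial in $k$ and the input size.

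## 3 Residuals of Paths

For this section and the next, fix a cut instance. A *prefix* is a path $P$ that starts at $s$ and contains $t$ at most as its last vertex. We write $U(P)$ for the set of vertices of $P$ other than the last. The empty path at $s$ is a prefix. Ordered by extension, the prefixes form a tree, usually of exponential size.

**Definition 2 (Residual).** Let $P$ be a prefix ending at $v$. Its *residual* is
$$\mathrm{Res}(P):=\{R : R \text{ is a } v\text{–}t \text{ path with no vertex in } U(P),\ \ \ell(P)+\ell(R)<L\}.$$
The prefix is *live* if its residual is nonempty. Its *table* $\mathrm{Tab}(P)$ is the family of minimal transversals of $\mathrm{Res}(P)$.

The table of the empty prefix is the family of minimal cuts. If a live prefix ends at $t$, its residual consists of the empty path and its table is empty.

We need two size bounds. The first says that every table has at most $K$ members, and that this remains true if we restrict the first arc of the completions (Lemma 13). The second concerns the number of residuals.

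**Theorem 3 (Few residuals).** *For every vertex $v\notin\{s,t\}$, the prefixes ending at $v$ have at most $K(K+n)$ distinct residuals.*

The proof has two steps. We show that the forbidden vertex set $U(P)$ in Definition 2 can be replaced by a suitable minimal cut (Lemma 14). Once that cut is fixed, the residuals form a chain under inclusion. We then show that, with fewer than $n$ exceptions, each step of the chain is witnessed by a different minimal cut.

**Example 4.** Let arcs $a,b$ lead from $s$ to $v$ with lengths $0,2$, and let arcs $c,d$ lead from $v$ to $t$ with lengths $0,1$. For $L=3$ the short paths are $ac$, $ad$ and $bc$. The minimal cuts are $\{a,b\}$, $\{a,c\}$ and $\{c,d\}$. The residuals $\mathrm{Res}(a)=\{c,d\}$ and $\mathrm{Res}(b)=\{c\}$ differ.

For $L=4$ the two residuals coincide, and $\{a,c\}$, which witnessed their difference, is no longer a cut.

## 4 Cut Generation Algorithm

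We explore the tree of live prefixes depth first and compute tables while backtracking. A branch is cut off when its residual has been seen before. Since a residual may contain exponentially many paths, we store only the following information about it.

**Definition 5 (Summary).** The *summary* of a live prefix $Q$ is the triple $\langle W,\lambda,\mathcal T\rangle$, where $W$ is the set of vertices on paths of $\mathrm{Res}(Q)$, $\lambda$ is the greatest length of such a path, and $\mathcal T=\mathrm{Tab}(Q)$. A prefix $P$ with the same last vertex as $Q$ *matches* this summary if

- **(M1)** $W\cap U(P)=\emptyset$ and $\ell(P)+\lambda<L$, and
- **(M2)** every $Y\in\mathcal T$ is a transversal of $\mathrm{Res}(P)$.

One shortest-path computation decides whether a set $Y$ is a transversal of $\mathrm{Res}(P)$. Delete the vertices $U(P)$ and the edges $Y$, and compare the distance from the last vertex of $P$ to $t$ with $L-\ell(P)$. Taking $Y=\emptyset$ decides liveness. Matching can therefore be tested in time $O^*(K)$. It holds exactly when the two residuals are equal (Lemma 15).

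In Algorithm 1, $e(a)$ is the edge that carries the arc $a$, and Min keeps the inclusion-minimal members of a family.

**Algorithm 1.** Generation of the minimal cuts.

```
If the empty prefix is not live, output the single cut ∅.
Otherwise set Store[v] := ∅ for every vertex v, call Explore on the
empty prefix, and output the third component of the result.

Procedure Explore(P)                  // P is live and ends at v
1  if v = t: return <{t}, 0, ∅>
2  if P matches a summary in Store[v]: return that summary
3  W := {v};  λ := -∞;  T := {∅}
4  for each arc a leaving v such that Pa is a live prefix:
5      <W', λ', T'> := Explore(Pa)
6      W := W ∪ W';  λ := max(λ, ℓ(a) + λ')
7      T := Min { Y ∪ Y' : Y ∈ T, Y' ∈ T' ∪ {{e(a)}} }
8  add <W, λ, T> to Store[v] and return it
```

Line 7 expresses that the completions beginning with $a$ can be destroyed in two ways: by deleting $e(a)$, or by destroying all completions of $Pa$. In Example 4 with $L=3$, processing $a$ at the root gives $\{a\}$ and $\{c,d\}$. Processing $b$ combines these with $\{b\}$ and $\{c\}$, and Min leaves the three minimal cuts.

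We first check that the algorithm computes the intended object.

**Theorem 6 (Correctness).** *Every call Explore$(P)$ terminates and returns the summary of $P$. Hence Algorithm 1 outputs exactly the minimal cuts.*

A prefix is *expanded* if its call reaches line 3. Next we check that no expansion is redundant.

**Theorem 7 (No repetition).** *No two expanded prefixes have the same residual. At most $nK(K+n)$ prefixes are expanded.*

Finally, Lemma 13 bounds every intermediate value of `T`, so line 7 causes no blow-up.

**Theorem 8 (Running time).** *Algorithm 1 can be implemented in time $O^*(K^5)$.*

Since an edge may carry two arcs, this also covers length-bounded edge cuts in undirected graphs with nonnegative lengths.

## 5 From Cuts to Maximal Feasible Subsystems

We now consider an arbitrary network, possibly with negative cycles. Following Lawler, Lenstra and Rinnooy Kan [13], we insert its edges $e_1,\dots,e_m$ one at a time. Let $E_i:=\{e_1,\dots,e_i\}$, so that $\mathcal M(E_0)=\{\emptyset\}$.

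Every member of $\mathcal M(E_i)$ belongs to $\mathcal M(S\cup\{e_i\})$ for some $S\in\mathcal M(E_{i-1})$. If $S\cup\{e_i\}$ is infeasible, all its negative cycles use the same arc of $e_i$. They are then the short paths of a cut instance on $S$, closed by that arc (Lemma 17). This instance has fewer than $N$ minimal cuts, so Algorithm 1 solves it within our budget.

**Theorem 9 (Output-polynomial time).** *The $N$ maximal feasible subsystems of a network can be generated in time $O^*(N^6)$.*

## 6 Improvements

### 6.1 Incremental Generation

The algorithm of Section 5 reports its results only at the end, which is unsatisfactory when $N$ is huge and a few repairs would suffice. We can instead run it with a time limit, and use it to test whether a list of known solutions accounts for all feasible subsets of a given edge set. At most $m+1$ such tests locate a missing solution.

**Theorem 10 (Incremental polynomial time).** *Given a network and a list of $k\ge1$ of its maximal feasible subsystems, one can find a further one, or conclude that the list is complete, in time $O^*(k^6)$.*

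A first solution is found greedily, so all solutions can be generated in incremental polynomial time. Taking complements gives the same result for the minimal arc sets that meet all negative cycles of a weighted digraph.

### 6.2 Generating Both Families

Every minimal infeasible subsystem appears as a short path, closed by one edge, in some cut instance of Section 5. Short paths are easy to list by backtracking.

**Corollary 11.** *If a network has $N$ maximal feasible and $M$ minimal infeasible subsystems, both families can be generated in time $O^*(N^6+NM)$.*

In particular, negative cycles can be generated in output-polynomial time on any class of networks with polynomially many maximal feasible subsystems.

## 7 Related Work

The closest work is that of Khachiyan et al. [12], who pose the generation problem for arbitrary linear systems. We answer it for the class of systems on which they prove hardness of the dual problem. We make no claim about arbitrary linear systems.

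Several special cases were known. With all lengths equal to $-1$, the repairs are the minimal feedback arc sets, which Schwikowski and Speckenmeyer [17] list with polynomial delay. With all lengths zero and $L=1$, our cuts are ordinary minimal $s$–$t$ cuts, which can also be listed with polynomial delay [16]. Those algorithms are faster than ours on their inputs. A chain of pairs of parallel arcs encodes a knapsack inequality, a case treated in [13]. Theorem 10 allows an arbitrary graph together with arbitrary lengths.

Joint generation is due to Bioch and Ibaraki [5] and to Gurvich and Khachiyan [10]. With the algorithm of Fredman and Khachiyan [9], it takes time quasi-polynomial in the input size and $N+M$. Corollary 11 makes this polynomial, and Theorem 9 removes the dependence on $M$. Liffiton et al. [14] exploit the same duality in a practical method for disjunctive temporal problems. Finding a repair or a cut of minimum size is a different question, studied in [2, 3, 7].

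Our algorithm uses several existing techniques. Line 7 is Berge multiplication [4]. Stopping an unfolding at a node equivalent to an earlier one is the cutoff principle of McMillan [15]. Recognizing equal subproblems from data computed during backtracking resembles the construction of decision diagrams for a single linear inequality [1]. Section 5 follows [13], and Cohen, Kimelfeld and Sagiv [6] develop that reduction for general hereditary properties. The passage from total to incremental time in Section 6.1 adapts an argument familiar from dualization [5]. The new ingredients are the bounds of Section 3 and the exact equality test for residuals.

## 8 Conclusions

The maximal feasible subsystems of difference constraints can be generated in incremental polynomial time, although generating the minimal infeasible ones is NP-hard. The reason is that the short paths of a feasible network have few residuals whenever they have few minimal transversals.

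We have not optimized the exponents, and our algorithms use memory that grows with the output. We leave open whether polynomial delay is possible, and whether the result extends to all systems with two variables per inequality.

## A Proofs: Residuals

In Appendices A and B we fix a cut instance with edge set $E$ and $K$ minimal cuts. We write $P[u,v]$ for the part of a path $P$ from $u$ to $v$.

### A.1 Size of Tables

**Lemma 12.** *For every $E'\subseteq E$, the cut instance restricted to $E'$ has at most $K$ minimal cuts.*

*Proof.* Let $Y$ be a minimal cut of the restricted instance. Then $Y\cup(E\setminus E')$ is a cut of the full instance, and it contains a minimal cut $X$. The set $X\cap E'$ is a cut of the restricted instance and is contained in $Y$, so it equals $Y$. Hence $X$ determines $Y$. ∎

**Lemma 13.** *Let $P$ be a prefix ending at $v\ne t$, and let $D$ be a set of arcs leaving $v$. Let $\mathcal R$ consist of the paths in $\mathrm{Res}(P)$ whose first arc is in $D$. Then $\mathcal R$ has at most $K$ minimal transversals. In particular, $|\mathrm{Tab}(P)|\le K$.*

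*Proof.* Let $E'$ consist of

- the edges of $P$,
- the edges carrying an arc of $D$ whose head is not on $P$, and
- the edges with no end on $P$.

In $E'$, a vertex of $U(P)$ is incident only with edges of $P$. An $s$–$t$ path in $E'$ must therefore follow $P$ to $v$, leave $v$ by an arc of $D$, and never return to $P$. Conversely, $E'$ carries $PR$ for every $R\in\mathcal R$. So the short paths in $E'$ are exactly the paths $PR$ with $R\in\mathcal R$.

A minimal transversal of $\mathcal R$ contains only edges of paths in $\mathcal R$, hence no edge of $P$. A set with no edge of $P$ meets $PR$ iff it meets $R$. Every minimal transversal of $\mathcal R$ is thus a minimal cut of the instance restricted to $E'$, and Lemma 12 applies. ∎

### A.2 Number of Residuals

Let $P$ be a prefix ending at $v\notin\{s,t\}$. A *screen* of $P$ is a minimal cut $X$ such that

- every edge of $X$ has an end in $U(P)$, and
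- $X$ contains no edge of $P$, except possibly the last one.

**Lemma 14.** *Every such prefix has a screen. If $X$ is a screen of $P$, then*
$$\mathrm{Res}(P)=\{R : R\text{ is a }v\text{–}t\text{ path avoiding }X,\ \ \ell(R)<L-\ell(P)\}. \tag{1}$$

*Proof.* Let $Z$ be the set of edges with exactly one end in $U(P)$. Since $s\in U(P)$ and $t\notin U(P)$, the set $Z$ is a cut. Its only edge on $P$ is the last edge of $P$. Any minimal cut contained in $Z$ is therefore a screen.

Now let $X$ be any screen. A path in $\mathrm{Res}(P)$ has no vertex in $U(P)$, so it avoids $X$. This proves the inclusion from left to right.

Conversely, let $R$ belong to the right-hand side, and suppose that it contains a vertex $u\in U(P)$. The closed walk $P[u,v]\,R[v,u]$ has nonnegative length by (F1). The $s$–$t$ walk $P[s,u]\,R[u,t]$ thus has length at most $\ell(P)+\ell(R)<L$. Its first part avoids $X$, because it does not use the last edge of $P$. Its second part avoids $X$ by assumption. This contradicts (F1), as $X$ is a cut. Hence $R$ has no vertex in $U(P)$, and $R\in\mathrm{Res}(P)$. ∎

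**Proof of Theorem 3.** For each residual at $v$, choose a prefix that has it and a screen of that prefix. There are at most $K$ screens. It suffices to show that at most $K+n$ of the chosen prefixes share a screen $X$.

Let these prefixes be $P_1,\dots,P_r$, and put $\theta_i:=L-\ell(P_i)$. Their residuals are distinct, so by (1) the numbers $\theta_i$ are distinct. Order them so that $\theta_1<\dots<\theta_r$. Then (1) gives
$$\mathrm{Res}(P_1)\subsetneq\mathrm{Res}(P_2)\subsetneq\dots\subsetneq\mathrm{Res}(P_r).$$
For each $i<r$, choose $R_i\in\mathrm{Res}(P_{i+1})\setminus\mathrm{Res}(P_i)$. By (1), the path $R_i$ avoids $X$ and
$$\theta_i\le\ell(R_i)<\theta_{i+1}. \tag{2}$$
We count two kinds of index $i<r$ separately.

*Case 1: $R_i$ contains a vertex $u_i\in U(P_i)$.* For every $j>i$ we have $R_i\in\mathrm{Res}(P_j)$, so $u_i\notin U(P_j)$. If $j$ also falls under this case, then $u_j\in U(P_j)$, and hence $u_j\neq u_i$. The vertices $u_i$ are thus distinct. None of them is $v$ or $t$, so this case has at most $n-2$ indices.

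*Case 2: $R_i$ contains no vertex of $U(P_i)$.* Then $P_iR_i$ is an $s$–$t$ path, and by (2) it is not short. By (F2), its edges carry no other $s$–$t$ path. The remaining edges of the network therefore form a cut. Choose a minimal cut $X_i$ among them, so that both $P_i$ and $R_i$ avoid $X_i$.

Let $d_i$ be the least length of a $v$–$t$ path avoiding $X_i$. Since $R_i$ is such a path, $d_i<\theta_{i+1}$. The prefix $P_i$ followed by a shortest such path is an $s$–$t$ walk avoiding $X_i$. By (F1) its length is at least $L$, so $d_i\ge\theta_i$. Hence
$$d_i\in[\theta_i,\theta_{i+1}).$$
These intervals are disjoint, and $d_i$ depends only on $X_i$ and the fixed vertex $v$. The cuts $X_i$ are thus distinct, so this case has at most $K$ indices.

Altogether $r-1\le(n-2)+K$, which proves the bound. ∎

## B Proofs: Cut Generation Algorithm

**Lemma 15.** *Let $P$ and $Q$ be live prefixes with the same last vertex $v\ne t$. Then $P$ matches the summary of $Q$ iff $\mathrm{Res}(P)=\mathrm{Res}(Q)$.*

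*Proof.* Condition (M1) says that every $R\in\mathrm{Res}(Q)$ has no vertex in $U(P)$ and satisfies $\ell(P)+\ell(R)<L$. It is thus equivalent to $\mathrm{Res}(Q)\subseteq\mathrm{Res}(P)$.

We show that (M2) is equivalent to the opposite inclusion. If $\mathrm{Res}(P)\subseteq\mathrm{Res}(Q)$, every transversal of $\mathrm{Res}(Q)$ is one of $\mathrm{Res}(P)$, and (M2) holds.

Otherwise take $R\in\mathrm{Res}(P)\setminus\mathrm{Res}(Q)$. By (F2), every path in $\mathrm{Res}(Q)$ uses an edge outside $R$. The edges outside $R$ therefore form a transversal of $\mathrm{Res}(Q)$, which contains some $Y\in\mathrm{Tab}(Q)$. The path $R$ avoids $Y$, so (M2) fails. ∎

**Proof of Theorem 6.** Each recursive call extends a path by one arc, and each call makes at most $m$ recursive calls. The recursion is therefore finite. We argue by induction on the order in which calls return.

If the call returns at line 1, the residual consists of the empty path at $t$. No edge set meets that path, so the summary is $\langle\{t\},0,\emptyset\rangle$.

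If it returns at line 2, the stored triple is by induction the summary of a prefix $Q$ ending at $v$. Lemma 15 gives $\mathrm{Res}(P)=\mathrm{Res}(Q)$, and a summary depends only on the residual.

Otherwise we use the decomposition
$$\mathrm{Res}(P)=\bigcup_a\,\{aR : R\in\mathrm{Res}(Pa)\},$$
where $a$ ranges over the arcs of line 4. By induction, line 5 returns the summary of $Pa$. The final values of $W$ and $\lambda$ are then correct.

For the table, the loop maintains the following invariant: after a set $D$ of arcs has been processed, `T` is the family of minimal transversals of the paths in $\mathrm{Res}(P)$ whose first arc is in $D$. This holds initially, with $D=\emptyset$. An edge set meets all paths $aR$ with $R\in\mathrm{Res}(Pa)$ iff it contains $e(a)$ or includes a member of $\mathrm{Tab}(Pa)$. The transversals for $D\cup\{a\}$ are thus exactly the supersets of the unions formed at line 7, and the invariant is preserved. At the end of the loop, `T` equals $\mathrm{Tab}(P)$.

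The residual of the empty prefix is the family of short paths, so its table is the family of minimal cuts. If that residual is empty, the only minimal cut is $\emptyset$. ∎

**Proof of Theorem 7.** Suppose that two distinct expanded prefixes have the same residual. That residual is nonempty, so they end at the same vertex $v$. Since they are paths, neither extends the other. One of the two calls therefore returns before the other begins, and leaves its summary in `Store[v]`. By Theorem 6 and Lemma 15, the later call returns at line 2, a contradiction.

Only the empty prefix ends at $s$, and no prefix ending at $t$ is expanded. By Theorem 3, the number of expanded prefixes is at most $1+(n-2)K(K+n)\le nK(K+n)$. ∎

**Proof of Theorem 8.** Only expanded prefixes make recursive calls, at most $m$ each. By Theorem 7 there are $O^*(K^2)$ calls and $O^*(K^2)$ executions of line 7.

At line 2, a call examines at most $K(K+n)$ summaries, by Theorems 3 and 7. Each has a table of size at most $K$, by Lemma 13. Line 2 thus takes time $O^*(K^3)$ per call.

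By the loop invariant and Lemma 13, both `T` and `T'` have at most $K$ members. Line 7 therefore forms at most $K(K+1)$ unions. To apply Min, let $D$ be the set of arcs processed so far, including the current one. A set $Y$ is a transversal for $D$ iff it is a transversal of $\mathrm{Res}(Pa)$ for every $a\in D$ with $e(a)\notin Y$. This is tested by shortest-path computations. We keep a union iff removing any one of its edges makes the test fail, and we remove duplicates by sorting. Line 7 thus takes time $O^*(K^2)$.

All numbers involved are sums and differences of polynomially many input numbers, so they have polynomial bit size. The total time is $O^*(K^5)$. ∎

## C Proofs: Maximal Feasible Subsystems

From here on, $E$ is the edge set of an arbitrary network.

**Lemma 16.** *For every $E'\subseteq E$, we have $|\mathcal M(E')|\le N$.*

*Proof.* Extend $F\in\mathcal M(E')$ to some $S\in\mathcal M(E)$. The set $S\cap E'$ is feasible and contains $F$, so it equals $F$. Hence $S$ determines $F$. ∎

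**Lemma 17.** *Let $S$ be feasible and $S\cup\{e\}$ infeasible. Let $a$ be an arc of $e$ on a negative cycle of $S\cup\{e\}$, leading from $t$ to $s$. Consider the cut instance on $S$ with terminals $s,t$ and bound $L:=-\ell(a)$. For every $F\subseteq S$, the set $F\cup\{e\}$ is infeasible iff $F$ carries a short path. Consequently,*
$$\mathcal M(S\cup\{e\})=\{S\}\cup\{(S\setminus X)\cup\{e\} : X\text{ is a minimal cut}\}.$$

*Proof.* A short path together with $a$ is a negative cycle. This proves one direction.

Conversely, take a negative cycle in $F\cup\{e\}$. It uses an arc of $e$, since $S$ is feasible. It cannot use two, because it would then consist of those two arcs alone, and $\{e\}$ is feasible.

Suppose that it uses the arc $a'$ of $e$ opposite to $a$. Then $S$ carries a $t$–$s$ path of length less than $-\ell(a')$. By the choice of $a$, it also carries an $s$–$t$ path of length less than $-\ell(a)$. Together they form a closed walk in $S$ of length less than $-\ell(a)-\ell(a')\le0$, contrary to (F1). So the cycle uses $a$, and the rest of it is a short path in $F$.

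Thus $F\cup\{e\}$ is feasible iff $S\setminus F$ is a cut, which identifies the maximal feasible sets containing $e$. The only maximal feasible set without $e$ is $S$. ∎

**Proof of Theorem 9.** We compute $\mathcal M(E_i)$ from $\mathcal M(E_{i-1})$, for $i=1,\dots,m$.

For each $S\in\mathcal M(E_{i-1})$ we compute $\mathcal M(S\cup\{e_i\})$. If $S\cup\{e_i\}$ is feasible, it is the only member. Otherwise we find a negative cycle and apply Lemma 17 and Algorithm 1. By Lemmas 16 and 17, the cut instance has fewer than $N$ minimal cuts, so this takes time $O^*(N^5)$.

By Lemma 16 there are at most $N$ sets $S$, and they yield at most $N^2$ candidates. We remove duplicates and keep the candidates that are maximal feasible in $E_i$. This needs at most $m$ feasibility tests per candidate.

No $T\in\mathcal M(E_i)$ is missed. Indeed, $T\setminus\{e_i\}$ is contained in some $S\in\mathcal M(E_{i-1})$. Then $T\subseteq S\cup\{e_i\}\subseteq E_i$, so $T\in\mathcal M(S\cup\{e_i\})$.

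Each of the $m$ rounds takes time $O^*(N^6)$. ∎

## D Proofs: Improvements

**Proof of Theorem 10.** Let $\mathcal K$ be the given list and $b$ the bit size of the network. By Theorem 9, there is a fixed polynomial $p$ such that, on any $E'\subseteq E$, the algorithm of that theorem stops within $|\mathcal M(E')|^6\,p(b)$ steps.

Call $E'\subseteq E$ *covered* if each of its feasible subsets is contained in a member of $\mathcal K$. Subsets of covered sets are covered. The set $E$ is covered iff $\mathcal K=\mathcal M(E)$.

If $E'$ is covered, every member of $\mathcal M(E')$ has the form $S\cap E'$ with $S\in\mathcal K$, so $|\mathcal M(E')|\le k$. We can therefore test coverage by running the algorithm on $E'$ for $k^6p(b)$ steps. If it has not stopped, $E'$ is not covered. If it has stopped, we check whether each of its outputs lies in a member of $\mathcal K$.

First test $E$. If it is covered, the list is complete. Otherwise start with $Q:=E$ and examine each edge once, deleting it from $Q$ whenever the result is still not covered. Since subsets of covered sets are covered, the final $Q$ is an inclusion-minimal set that is not covered.

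The set $Q$ has a feasible subset $F$ contained in no member of $\mathcal K$. This $F$ is itself not covered, so $F=Q$ by minimality. Extending $Q$ greedily to a maximal feasible subset of $E$ gives a solution outside $\mathcal K$. We have used at most $m+1$ coverage tests, each taking time $O^*(k^6)$. ∎

**Proof of Corollary 11.** Run the algorithm of Theorem 9. For each cut instance that it creates from a pair $(S,e_i)$, list all short paths by backtracking over live prefixes. Every live prefix extends to a short path, so this takes polynomial time per path. For each path, record its edge set together with $e_i$.

A recorded set is the edge set of a negative cycle. Each of its proper subsets is a forest, whose only directed cycles consist of the two arcs of one edge. These cycles are nonnegative, so the recorded set is minimal infeasible. By (F2), distinct short paths of one instance give distinct sets. Each of the at most $mN$ instances thus contributes at most $M$ sets.

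Conversely, let $C$ be minimal infeasible, and let $e_i$ be its edge of largest index. The feasible set $C\setminus\{e_i\}$ is contained in some $S\in\mathcal M(E_{i-1})$, and $S\cup\{e_i\}$ is infeasible. By Lemma 17, the set $C\setminus\{e_i\}$ carries a short path of the corresponding instance. The set recorded for that path is an infeasible subset of $C$, so it equals $C$.

After removing duplicates, we have both families in time $O^*(N^6+NM)$. ∎
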